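# Cyclotomic Hecke algebras are symmetric: a short proof with an explicit dual basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Hu and Lin proved that a single linear form symmetrizes the cyclotomic Hecke algebras of type A, degenerate or not. We deduce their theorem from one commutation rule, over any commutative ring and without representation theory. The proof gives a product formula for the basis dual to the Ariki–Koike basis. We also give short proofs of their two further theorems, on distinguished bases and on cocenters of cyclotomic Schur algebras.

## 1. Introduction

Let $R$ be a commutative ring, $n,\ell\ge1$, $\xi\in R^\times$ and $Q_1,\dots,Q_\ell\in R$. Put
$$z=1-\xi,\qquad f(x)=\prod_{r=1}^\ell(x-Q_r)=\sum_{j=0}^\ell f_jx^j,\qquad \Delta=\prod_{r=1}^\ell(1-zQ_r).$$

The cyclotomic Hecke algebra $H$, in the presentation of Hu and Mathas [HM], is generated by commuting elements $L_1,\dots,L_n$ and elements $T_1,\dots,T_{n-1}$ satisfying the type A braid relations, subject to
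$$f(L_1)=0,\qquad T_i(T_i+z)=\xi,\qquad L_{i+1}(T_i+z)=T_iL_i+1,\qquad T_iL_j=L_jT_i\quad(j\ne i,i+1).$$

It has the Ariki–Koike basis
$$L^cT_w=L_1^{c_1}\cdots L_n^{c_n}T_w\qquad(0\le c_i<\ell,\ w\in\mathfrak S_n).$$
See [AK] and [HM, §2.2] for integral domains. The general case follows by base change from $\mathbb Z[\xi^{\pm1},Q_1,\dots,Q_\ell]$.

Following [HHL], define a linear form on $H$ by
$$\tau(L^cT_w)=\delta_{w,1}\,z^{\,n(\ell-1)-\sum_i c_i}\qquad(0^0=1).$$

**Theorem 1** (He–Hu–Lin [HHL, §3], for integral domains). *We have $\tau(hh')=\tau(h'h)$ for all $h,h'\in H$. If every $1+(\xi-1)Q_r$ is a unit, that is, if $\Delta\in R^\times$, then the Gram matrix of $\tau$ is invertible over $R$. In that case $H$ is a symmetric $R$-algebra.*

We prove invertibility by writing down the dual basis. Let $|w|$ be the length of $w$, and let $w_0$ be the longest permutation. Put
$$C_k=T_{k-1}\cdots T_2T_1,\qquad\text{so that }C_1=1\text{ and }C_1C_2\cdots C_n=T_{w_0}.$$

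**Theorem 2.** *Suppose $\Delta\in R^\times$. For $0\le c<\ell$ let*
$$e_c(x)=\Delta^{-1}(1-zx)\sum_{j>c}f_jx^{j-c-1}.$$
*Then the elements*
$$(L^cT_w)^\vee=\xi^{-|w|}\,T_{w^{-1}}T_{w_0}^{-1}\cdot C_1e_{c_n}(L_1)\cdot C_2e_{c_{n-1}}(L_1)\cdots C_ne_{c_1}(L_1)$$
*satisfy $\tau\big((L^cT_w)^\vee\,L^dT_u\big)=\delta_{c,d}\,\delta_{w,u}$.*

### Previous results

For the Ariki–Koike algebra, the trace is due to Bremke and Malle [BM] and its non-degeneracy to Malle and Mathas [MM]. As Mathas remarks in [M], that proof is indirect and constructs no dual bases. Brundan and Kleshchev [BK, Appendix] treat $\xi=1$ by passing to an associated graded algebra.

Rosso and Savage [RS, Theorem 4.16] give a direct proof for a more general family in the multiplicative presentation, which excludes the degenerate case. They order the monomials and obtain a dual basis by inverting a unitriangular matrix.

Another approach factors the form through relative traces along the tower of algebras. It uses either an inductive basis [OP] or the cyclotomic Mackey decomposition [Kl, Chapter 7], [HL]. For $\xi=1$, Mackaay and Savage [MaS] describe dual bases for each step of the tower.

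Theorem 1 can be deduced from [MM] and [BK] together by specialization, but this needs both of their proofs. The uniform proof in [HHL] obtains the trace property from a case analysis and an induction involving $L_n^\ell$. For non-degeneracy it uses two cellular bases, a semisimple deformation, two seminormal bases, and trace evaluations of Mathas [M, Theorem 5.9] and Zhao [Z].

A recent preprint of Mathas and Stroppel [MS] also concerns Frobenius forms on related superalgebras. I have not seen its proofs, so the comparison here does not cover it.

### What is new

The main contribution is the proof in Section 2. Its only inputs are the Ariki–Koike basis, which is needed to define $\tau$, and elementary facts about reduced words. It does not distinguish $\xi=1$ from $\xi\ne1$. It uses no tableaux, deformation, Mackey decomposition, filtration or triangularity argument. To my knowledge the formula of Theorem 2 is also new. It answers the question of [HHL] on explicit dual bases, over any commutative ring in which $\Delta$ is a unit.

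The usual obstacle is that $L_k^\ell$ has a complicated expansion when $k>1$. We avoid it by multiplying basis elements only by $L_1$ and the $T_i$. The idea of removing one variable at a time comes from the relative traces above. Our maps leave the Iwahori–Hecke factor intact, so their properties can be read off from the basis.

Sections 3 and 4 reprove the other two main theorems of [HHL]. They are not used for Theorems 1 and 2.

## 2. Proof of Theorems 1 and 2

Let $A\subset R[x]$ be the module of polynomials of degree $<\ell$. Let $\lambda:R[x]\to R$ be the linear form that vanishes on the ideal $(f)$ and has $\lambda(x^j)=z^{\ell-1-j}$ for $0\le j<\ell$. Then
$$\lambda\big((1-zx)x^j\big)=0\qquad(0\le j\le\ell-2).\tag{1}$$

Let $B$ be the subalgebra spanned by the $T_w$, and define $\tau_0:B\to R$ by $\tau_0(T_w)=\delta_{w,1}$. For $a_1,\dots,a_k\in A$ write
$$[a_1,\dots,a_k]=a_1(L_1)\cdots a_k(L_k).$$
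Let $V_k$ be the span of these elements, with $V_0=R$. Multiplication by $b(L_1)$ replaces $a_1$ by the remainder of $ba_1$ modulo $f$, and changes no other entry.

By the basis theorem, $V_kB\cong A^{\otimes k}\otimes B$ and $V_nB=H$. We can therefore define right $B$-linear maps
$$E_k:V_kB\to V_{k-1}B,\qquad [a_1,\dots,a_k]\,y\mapsto\lambda(a_k)\,[a_1,\dots,a_{k-1}]\,y\qquad(y\in B).$$
Their composite $\pi=E_1\cdots E_n:H\to B$ satisfies
$$\pi([a_1,\dots,a_n]\,y)=\lambda(a_1)\cdots\lambda(a_n)\,y,\qquad \tau=\tau_0\circ\pi .$$

Finally, let $H_k$ be the subalgebra generated by $L_1,T_1,\dots,T_{k-1}$, with $H_0=R$. It contains $L_1,\dots,L_k$, because $L_{i+1}=\xi^{-1}(T_iL_i+1)T_i$. In particular $H_n=H$.

### 2.1. The exchange rule

**Lemma 3.** *For $1\le i<k\le n$,*
$$T_i[a_1,\dots,a_k]=[a_1,\dots,a_{i+1},a_i,\dots,a_k]\,T_i+\sum_{(p,q)}[a_1,\dots,a_{i-1},p,q,a_{i+2},\dots,a_k].$$
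*The sum is over finitely many pairs in $A\times A$ that depend only on $a_i,a_{i+1}$ and satisfy $\lambda(q)=0$.*

*Proof.* For $g\in R[x,y]$ put $\partial g=(g(x,y)-g(y,x))/(y-x)$. We have the familiar Bernstein–Lusztig relation
$$T_i\,g(L_i,L_{i+1})=g(L_{i+1},L_i)\,T_i+(1-zL_{i+1})\,(\partial g)(L_i,L_{i+1}).\tag{2}$$
Indeed, for $g=x$ it is a defining relation. For $g=y$ it is $(T_i+z)L_{i+1}=L_iT_i+1$, which is the conjugate of that relation by $T_i$. It extends to products because $\partial(gg')=(\partial g)g'+g(y,x)\,\partial g'$.

Take $g=a_i(x)a_{i+1}(y)$. Then $\partial g$ has degree at most $\ell-2$ in each variable. Hence
$$(1-zy)\,\partial g=\sum_{j=0}^{\ell-2}p_j(x)\cdot(1-zy)y^j\qquad\text{with }p_j\in A.$$
Now apply (1). ∎

We call the summands indexed by $(p,q)$ the *error terms*.

**Corollary 4.**

(a) *The map $\pi$ is a homomorphism of $B$-bimodules.*

(b) *$V_kB$ is a left $H_k$-module, and $E_k$ is left $H_{k-1}$-linear.*

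(c) $E_k\big(C_k[a_1,\dots,a_k]\big)=\lambda(a_1)\,[a_2,\dots,a_k]\,C_k$.

*Proof.* (a) The map $\pi$ kills the error terms and is insensitive to the order of the entries. So $\pi(T_ih)=T_i\pi(h)$.

(b) By Lemma 3, the generators of $H_k$ preserve $V_kB$. Those of $H_{k-1}$ act by formulas that do not involve the $k$th entry.

(c) We prove by descending induction on $i$ that
$$E_k\big(T_{k-1}\cdots T_i\,[a_1,\dots,a_k]\big)=\lambda(a_i)\,[a_1,\dots,\widehat{a_i},\dots,a_k]\,T_{k-1}\cdots T_i,$$
where the hat denotes omission. For $i=k$ this is the definition of $E_k$. For $i<k$, expand $T_i[a_1,\dots,a_k]$ by Lemma 3 and apply the case $i+1$. The main term gives the right side. Each error term acquires the factor $\lambda(q)=0$. ∎

### 2.2. Two classical dual bases

We need the following two formulas, and include their proofs:
$$\tau_0(T_uT_w)=\xi^{|u|}\delta_{uw,1},\tag{3}$$
$$\lambda(e_c\,x^d)=\delta_{c,d}\qquad(0\le c,d<\ell,\ \Delta\in R^\times).\tag{4}$$

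For (3), use induction on $|u|$. Write $u=vs$ with $s$ simple and $|v|<|u|$. If $|sw|>|w|$, then $T_uT_w=T_vT_{sw}$ and $uw\ne1$, so both sides vanish. Otherwise $T_uT_w=\xi T_vT_{sw}-zT_vT_w$ and $vw\neq1$, and the induction hypothesis gives (3). In particular $\tau_0$ is a trace on $B$.

For (4), let $\operatorname{top}(a)$ be the coefficient of $x^{\ell-1}$ in the remainder of $a$ modulo $f$. We have $\lambda((1-zx)x^{\ell-1})=\sum_jf_jz^{\ell-j}=\Delta$. Together with (1), this gives
$$\lambda\big((1-zx)a\big)=\Delta\operatorname{top}(a)\qquad(a\in R[x]).\tag{5}$$
So $\lambda(e_cx^d)=\operatorname{top}(a)$ for $a=\sum_{j>c}f_jx^{j-c-1+d}$. If $d\le c$, then $a$ is monic of degree $\ell-1-(c-d)$. If $d>c$, then modulo $f$ it equals $-\sum_{j\le c}f_jx^{j-c-1+d}$, which has degree at most $d-1<\ell-1$. This proves (4).

### 2.3. The form is a trace

By Corollary 4(a) and (3), $\tau(T_ih)=\tau(hT_i)$ for all $h$. Since $L_1$ and the $T_i$ generate $H$, it remains to show that $\tau_0$ vanishes on the image of
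$$D(h)=\pi(L_1h-hL_1).$$

We may assume $n\ge2$. Put $V=V_n$, and let $B'$ be the subalgebra generated by $T_2,\dots,T_{n-1}$. Every permutation has a reduced word containing $s_1$ at most once, so $B=B'+B'T_1B'$. Lemma 3 gives $T_iV+V=VT_i+V$, hence $BV=VB$ and $B'V=VB'$. Therefore
$$H=B'V+B'\,T_1V\,B'.$$

The map $D$ is a $B'$-bimodule map, because $L_1$ commutes with $B'$. It vanishes on $V$, because the $L_j$ commute.

It also maps $T_1V$ into $RT_1$. Indeed, for $v=[a_1,\dots,a_n]$ we have $\pi(T_1vL_1)=T_1\pi(vL_1)\in RT_1$. The error terms of $T_1v$ have second entry in $\ker\lambda$, and this remains true after multiplication by $L_1$. So $\pi(L_1T_1v)\in RT_1$ as well.

Thus $D(H)\subseteq B'T_1B'$. By (3), $\tau_0(B'T_1B')=\tau_0(T_1B')=0$. ∎

### 2.4. The dual basis

For $b\in R[x]$ and $y\in B$, Corollary 4(c) gives
$$E_k\big(C_kb(L_1)\,[a_1,\dots,a_k]\,y\big)=\lambda(ba_1)\,[a_2,\dots,a_k]\,C_ky .$$
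By Corollary 4(b), $E_k$ commutes with left multiplication by $C_jb(L_1)$ for every $j<k$ and every $b$. Applying $E_n,E_{n-1},\dots,E_1$ in turn, we obtain
$$\pi\big(C_1b_n(L_1)\cdots C_nb_1(L_1)\cdot[a_1,\dots,a_n]\,y\big)=\prod_{i=1}^n\lambda(b_ia_i)\cdot T_{w_0}\,y .$$

Take $b_i=e_{c_i}$, $a_i=x^{d_i}$ and $y=T_u$. By (4) and Corollary 4(a),
$$\pi\big((L^cT_w)^\vee L^dT_u\big)=\delta_{c,d}\,\xi^{-|w|}\,T_{w^{-1}}T_u .$$
Applying $\tau_0$ and using (3) proves Theorem 2.

The matrix expressing the $(L^cT_w)^\vee$ in the Ariki–Koike basis is therefore inverse to the Gram matrix. This completes the proof of Theorem 1. ∎

**Remarks.**

1. For $z=0$, $\tau$ is the form of [BK]. If $z$ is a unit, the usual Jucys–Murphy elements are $1-zL_i$. By (1), $\lambda((1-zx)^j)=z^{\ell-1}\delta_{j,0}$ for $j<\ell$, so $\tau$ is $z^{n(\ell-1)}$ times the form of [MM].
2. For $\ell\ge2$ the condition $\Delta\in R^\times$ is also necessary for $\tau$ to be non-degenerate. The element $1-zL_1$ belongs to a basis of $H$, and $\tau((1-zL_1)H)\subseteq\Delta R$ by (5).

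## 3. The distinguished bases

The second theorem of [HHL] says that two bases defined through seminormal forms are dual under $\tau$. Its main ingredient is the trace evaluation quoted there from [M, Theorem 5.9] and [Z]. We derive that evaluation from Corollary 4.

For $1\le c\le\ell$ put
$$p_c=\prod_{r>c}(x-Q_r),\qquad q_c=\prod_{r<c}(x-Q_r).$$
Since $p_cq_c$ has degree $\ell-1$, we have $\lambda(p_cq_c)=\prod_{r\ne c}(1-zQ_r)$. Fix $1\le c_1\le\dots\le c_n\le\ell$, and let $\mathfrak S_c$ be the Young subgroup stabilizing this sequence. Put
$$u^+=[p_{c_1},\dots,p_{c_n}],\qquad u^-=[q_{c_n},\dots,q_{c_1}],\qquad\kappa=\prod_{i=1}^n\prod_{r\ne c_i}(1-zQ_r).$$

**Proposition 5.** *If $w\in\mathfrak S_cw_0$, then $\pi(u^+T_wu^-)=\kappa T_w$.*

*Proof.* We have $T_{w_0}=T_vT_w$ with $v\in\mathfrak S_c$, and $T_v$ commutes with $u^+$ by (2). So it suffices to treat $w=w_0$.

Put $U_k=[p_{c_1},\dots,p_{c_k}]\,C_1\cdots C_k\,[q_{c_k},\dots,q_{c_1}]$, with $U_0=1$. Let $p=p_{c_k}$. For $i\le k$, the polynomial $p$ divides $p_{c_i}$, and $pq_{c_i}\in A$. By (2), $p(L_1)\cdots p(L_k)$ is central in $H_k$. Moving it to the right gives
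$$U_k=[p_{c_1}/p,\dots,p_{c_{k-1}}/p]\,C_1\cdots C_{k-1}\cdot C_k\,[pq_{c_k},\dots,pq_{c_1}].$$
Apply Corollary 4(b) and (c), then move $p(L_1)\cdots p(L_{k-1})$ back to the left. The result is
$$E_k(U_k)=\lambda(p_{c_k}q_{c_k})\,U_{k-1}C_k.$$
Hence $\pi(U_n)=\kappa T_{w_0}$. ∎

Let $\mu$ be an $\ell$-multipartition of $n$. Let $\mathfrak t^\mu$ be its tableau filled along rows starting from the first component, and $\mathfrak t_\mu$ its tableau filled down columns starting from the last. For a standard tableau $\mathfrak t$ write $\mathfrak t=\mathfrak t^\mu d(\mathfrak t)=\mathfrak t_\mu d'(\mathfrak t)$, and put $w=d(\mathfrak t_\mu)$. We use the standard fact that $w=d(\mathfrak t)d'(\mathfrak t)^{-1}$ with lengths adding [M, §5].

Take $c_i$ to be the component of $\mathfrak t^\mu$ containing $i$. Then $w\in\mathfrak S_cw_0$. Let $X=\sum T_u$, summed over the row stabilizer of $\mathfrak t^\mu$. Let $Y=\sum(-\xi)^{-|v|}T_v$, summed over the column stabilizer of $\mathfrak t_\mu$. With $N=\sum_i(c_i-1)$, put
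$$m_{\mathfrak{st}}=T_{d(\mathfrak s)^{-1}}Xu^+T_{d(\mathfrak t)},\qquad n_{\mathfrak{st}}=(-\xi)^NT_{d'(\mathfrak s)^{-1}}u^-YT_{d'(\mathfrak t)}.$$
(The definition of $n_{\mathfrak{st}}$ in [HHL] has a further unit $(-\xi)^{-|d'(\mathfrak s)|-|d'(\mathfrak t)|}$, which the trace computations there omit. We use the normalization of those computations.)

The trace property and Proposition 5 give
$$\tau(m_{\mathfrak{st}}n_{\mathfrak{ts}})=(-\xi)^N\kappa\,\tau_0(XT_wYT_{w^{-1}})=(-\xi)^N\xi^{|w|}\kappa.\tag{6}$$
For the last equality, note that $T_uT_w=T_{uw}$ because $\mathfrak t_\mu$ is row standard, and $T_vT_{w^{-1}}=T_{vw^{-1}}$ because $\mathfrak t^\mu$ is column standard. By (3), only pairs with $u\cdot wvw^{-1}=1$ contribute. The row and column stabilizers of $\mathfrak t^\mu$ meet trivially, so this forces $u=v=1$.

We now recall how the distinguished bases are defined. These facts do not involve $\tau$; see [M, §§2–3], [HM, Theorem 6.2] and [HHL, §4].

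Let $K$ be a field in which $\Delta\ne0$. Take $R=K[[\epsilon]]$ with parameters $\xi+\epsilon$ and $Q_r+\epsilon^{rn}$. Let $r_\mu\in R^\times$ be the inverse of (6), and put $J=\epsilon^{-1}K[\epsilon^{-1}]$. Order pairs of standard tableaux by dominance, comparing shapes first and then both tableaux.

* Over $K((\epsilon))$ there are orthogonal idempotents $F_{\mathfrak t}$ and seminormal bases $\mathsf f_{\mathfrak{st}}=F_{\mathfrak s}m_{\mathfrak{st}}F_{\mathfrak t}$ and $\mathsf g_{\mathfrak{st}}=F_{\mathfrak s}n_{\mathfrak{st}}F_{\mathfrak t}$.
* The difference $m_{\mathfrak{st}}-\mathsf f_{\mathfrak{st}}$ is a combination of strictly higher $\mathsf f$'s, and $n_{\mathfrak{st}}-\mathsf g_{\mathfrak{st}}$ is a combination of strictly lower $\mathsf g$'s.
* The distinguished bases are $R$-bases of $H$ satisfying
$$\mathsf B_{\mathfrak{st}}\in r_\mu\mathsf f_{\mathfrak{st}}+\sum J\,r_{\operatorname{Shape}(\mathfrak u)}\mathsf f_{\mathfrak{uv}},\qquad\check{\mathsf B}_{\mathfrak{st}}\in\mathsf g_{\mathfrak{st}}+\sum J\,\mathsf g_{\mathfrak{uv}}.$$

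**Corollary 6** ([HHL, §4]). *We have $\tau(\mathsf B_{\mathfrak{st}}\check{\mathsf B}_{\mathfrak{vu}})=\delta_{\mathfrak{su}}\delta_{\mathfrak{tv}}$ over $K[[\epsilon]]$, and hence over $K$.*

*Proof.* This last step is the same as in [HHL]. Since $\tau$ is a trace, $\tau(\mathsf f_{\mathfrak{st}}\mathsf g_{\mathfrak{vu}})=0$ unless $(\mathfrak s,\mathfrak t)=(\mathfrak u,\mathfrak v)$. The opposite triangularities then give $\tau(\mathsf f_{\mathfrak{st}}\mathsf g_{\mathfrak{ts}})=\tau(m_{\mathfrak{st}}n_{\mathfrak{ts}})=r_\mu^{-1}$. Hence $\tau(\mathsf B_{\mathfrak{st}}\check{\mathsf B}_{\mathfrak{vu}})-\delta_{\mathfrak{su}}\delta_{\mathfrak{tv}}$ lies in $R\cap J=0$. ∎

## 4. The cocenter of the cyclotomic Schur algebra

The third theorem of [HHL] is proved there using seminormal bases of the Schur algebra. Characters of cell modules suffice, over any commutative ring. The spanning argument below is that of [HHL]. Statements of this kind are known in other settings, for example [EL], and I claim no novelty for the general principle.

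Let $S$ be a cellular $R$-algebra [GL] with finite poset $\Lambda$ and basis $c^\mu_{\mathsf{UV}}$. The basis elements with upper index $\unrhd\mu$ span a two-sided ideal $S^{\unrhd\mu}$, and those with upper index $\rhd\mu$ span a two-sided ideal $S^{\rhd\mu}$. There are scalars $\langle\mathsf V,\mathsf W\rangle$ with
$$c^\mu_{\mathsf{UV}}c^\mu_{\mathsf{WX}}\equiv\langle\mathsf V,\mathsf W\rangle\,c^\mu_{\mathsf{UX}}\pmod{S^{\rhd\mu}}.$$

**Proposition 7.** *Suppose that for each $\mu\in\Lambda$ some basis element $\varphi_\mu=c^\mu_{\mathsf{OO}}$ is idempotent. Then the classes of the $\varphi_\mu$ form an $R$-basis of $S/[S,S]$.*

*Proof.* Idempotence gives $\langle\mathsf O,\mathsf O\rangle=1$. Modulo $S^{\rhd\mu}+[S,S]$ we therefore have
$$c^\mu_{\mathsf{UV}}\equiv c^\mu_{\mathsf{UO}}c^\mu_{\mathsf{OV}}\equiv c^\mu_{\mathsf{OV}}c^\mu_{\mathsf{UO}}\equiv\langle\mathsf V,\mathsf U\rangle\varphi_\mu .$$
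By descending induction on $\mu$, the classes span.

Let $\chi_\nu$ be the character of the left cell module, which is free on the elements $c^\nu_{\mathsf{UO}}+S^{\rhd\nu}$. It vanishes on $[S,S]$. Since $\varphi_\mu S\subseteq S^{\unrhd\mu}$, we have $\chi_\nu(\varphi_\mu)=0$ unless $\nu\unrhd\mu$. Since $\varphi_\mu c^\mu_{\mathsf{UO}}\equiv\langle\mathsf O,\mathsf U\rangle c^\mu_{\mathsf{OO}}$, we have $\chi_\mu(\varphi_\mu)=1$. The matrix $(\chi_\nu(\varphi_\mu))$ is thus unitriangular, so the classes are linearly independent. ∎

The cyclotomic Schur algebra $S=\operatorname{End}_H\big(\bigoplus_{\mu\in\mathscr C}m_\mu H\big)$ is cellular with respect to its semistandard basis $\varphi_{\mathsf{UV}}$, and its poset is the set $\mathscr C^+$ of multipartitions in $\mathscr C$. This is [DJM, Theorem 6.6]; see [HHL, §2] for the present conventions. By definition, $\varphi_{\mathsf T^\mu\mathsf T^\mu}$ is the projection onto $m_\mu H$, so it is idempotent.

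Proposition 7 shows that the classes of these elements form a basis of $S/[S,S]$. The cocenter is therefore free of rank $|\mathscr C^+|$, whatever the ground ring and parameters. This is the theorem of [HHL, §5].
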